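\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Super Alternative Daugavet Property Excludes Unconditional Bases]
{The Super Alternative Daugavet Property Excludes Unconditional Bases: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Daugavet property, super Alternative Daugavet property, unconditional basis, dyadic tree}
\subjclass[2020]{46B20, 46B04, 46B15}

\begin{abstract}
We give a short proof of the theorem of Ribeiro and Rodr\'iguez--Vidanes that
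an infinite-dimensional Banach space with a $K$-unconditional basis,
$1\leq K<3/2$, fails the super Alternative Daugavet property.
The argument uses only the definition and the Hahn--Banach theorem, and it
works for every $K\geq1$.
It therefore answers in full \cite[Question~6.4]{LLMPR}, by Langemets, L\~oo,
Mart\'in, Perreau and Rueda Zoca.
We also show that an infinite-dimensional space with this property does not
embed into any space with an unconditional basis.
\end{abstract}

\maketitle

\section{Introduction}

The Daugavet property (DP, for short) is an isometric condition with strong
isomorphic consequences.
Kadets~\cite{Kadets} proved that a space with the DP has no unconditional
basis, and Kadets, Shvidkoy, Sirotkin and Werner~\cite[Corollary~2.7]{KSSW}
proved that it does not even embed into a space with such a basis.
Nothing of the kind holds for the Alternative Daugavet property (ADP, for
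short) of Mart\'in and Oikhberg~\cite{MO}, which both $c_0$ and $\ell_1$ enjoy.

Strictly between these two properties lies the \emph{super Alternative
Daugavet property} (super ADP, for short) of Langemets, L\~oo, Mart\'in,
Perreau and Rueda Zoca~\cite{LLMPR}.
It requires of a Banach space $X$ that
\[
\sup_{z\in W}\max_{\theta\in\mathbb T}\|x+\theta z\|=2
\]
whenever $x\in S_X$ and $W$ is a relatively weakly open subset of $B_X$ that
meets $S_X$.
In \cite[Question~6.4]{LLMPR} they asked whether, in infinite dimensions, the
super ADP can coexist with an unconditional basis.

L\~oo and Perreau~\cite[Section~5]{LP} ruled this out for the spaces generated
by adequate families.
Ribeiro and Rodr\'iguez--Vidanes~\cite[Theorem~1.1]{RR} then ruled it out for
all $K$-unconditional bases with $1\leq K<3/2$, which is the strongest earlier
result known to us.
They first construct normalized blocks equivalent to the basis of $\ell_1^n$.
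They then bound $\|x+\theta z\|$ from above on a suitable weakly open set, by
truncating coefficients and solving an extremal problem for the error, with
different answers for real and complex scalars.
We give a simpler proof of their theorem, in which the restriction on $K$
disappears.

\begin{theorem}\label{thm:main}
Let $K\geq1$. Then, every infinite-dimensional real or complex Banach space
with a $K$-unconditional basis fails the super ADP.
\end{theorem}

The idea is as follows.
Suppose that a norm-one functional $f$ is close to $1$ at two vectors
$u,v\in B_X$.
Then $f$ is close to $0$ at $(u-v)/2$.
The super ADP lets us add a new block $w$ to a rotation of $(u-v)/2$ and
obtain a third vector of $B_X$ at which $f$ is close to $1$, provided that $f$
is chosen after all three vectors.
The whole of this value must come from $w$, whichever rotation was used.
We repeat this along a dyadic tree with $k$ levels.
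The root lies in $B_X$, but after a change of signs each level contributes
almost $1$ to its norm.
Hence, $K\geq k$.
A tree with three nodes is already enough for the range treated in~\cite{RR}.

Two ingredients come from earlier work.
The first is to iterate the super ADP until one functional almost norms many
vectors.
This is done in \cite[proof of Theorem~2.4]{LP} and
\cite[Lemma~3.1 and Proposition~3.2]{RR}, and it goes back to the construction
of copies of $\ell_1$ in \cite[Theorem~2.9]{KSSW}.
The second is to test the super ADP near a combination of blocks with balanced
signs, as in \cite[Lemma~4.3]{RR}.
Dyadic trees are, of course, a standard device.
What we add is the recursion \eqref{eq:tree}, together with the observation
that evaluating $f$ on the new blocks makes the truncation and the extremal
problem unnecessary.
No result from these papers is used in our proofs.

The same construction extends the embedding theorem of~\cite{KSSW} to the
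super ADP.

\begin{theorem}\label{thm:embedding}
An infinite-dimensional Banach space with the super ADP is not isomorphic to a
subspace of a Banach space with an unconditional basis.
\end{theorem}

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:tail} contains the only lemma that we need.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:tree} and
Theorem~\ref{thm:embedding} in Section~\ref{sec:subspaces}.

\section{Preliminaries}\label{sec:prelim}

Scalars may be real or complex, and $\mathbb T$ is the set of scalars of
modulus one.
We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and
the dual of a Banach space $X$.
Given a Schauder basis $(e_j)_{j=1}^\infty$, supports are taken with respect
to it, and $P_N$ is the basis projection onto $\spn\{e_1,\dots,e_N\}$.
We use the same unconditional constant as~\cite{RR}.

\begin{definition}
A Schauder basis $(e_j)_{j=1}^\infty$ is \emph{$K$-unconditional} if
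$\|\sum_j a_je_j\|\leq K\|\sum_j b_je_j\|$ for all finitely supported scalar
sequences with $|a_j|\leq|b_j|$ for every $j$.
\end{definition}

Every unconditional basis is $K$-unconditional for some $K\geq1$;
see \cite[Section~3.1]{AK}.
We only need the following immediate consequence of the definition.
If $v_1,\dots,v_m$ have finite, pairwise disjoint supports and
$\omega_1,\dots,\omega_m\in\mathbb T$, then
\begin{equation}\label{eq:unconditional}
\left\|\sum_{n=1}^m v_n\right\|\leq K\left\|\sum_{n=1}^m\omega_nv_n\right\|.
\end{equation}

\section{Tail perturbations and the super ADP}\label{sec:tail}

We first put the super ADP in a form that can be iterated.
In the proof of Theorem~\ref{thm:main}, the subspace $Y$ below will consist of
the finitely supported vectors in a tail of the basis.

\begin{lemma}\label{lem:tail}
Let $X$ be an infinite-dimensional Banach space with the super ADP, and let
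$Y\subset X$ be a linear subspace whose closure has finite codimension.
Then, for all $x,y\in X$ with $\|y\|<1$ and all $\delta>0$, there exist
$\theta\in\mathbb T$ and $w\in Y$ such that
\[
\|\theta y+w\|<1\qquad\text{and}\qquad\|x+\theta y+w\|>\|x\|+1-\delta.
\]
\end{lemma}

\begin{proof}
Write $x=\|x\|x_0$ with $x_0\in S_X$, and choose $r$ with $\|y\|<r<1$ and
$(1-r)(\|x\|+3)<\delta$.
The set
\[
W:=\{z\in B_X\colon \dist(rz-y,Y)<1-r\}
\]
is relatively weakly open, because $X/\overline Y$ is finite-dimensional.
It meets $S_X$, because $y/r+Y$ does.
By the super ADP, there are $z\in W$ and $\theta\in\mathbb T$ with
$\|x_0+\theta z\|>1+r$.
A norming functional of $x_0+\theta z$ has real part greater than $r$ at both
$x_0$ and $\theta z$, and so
\[
\|x+\theta z\|\geq r(\|x\|+1).
\]
Since $z\in W$, there is $w\in Y$ with $\|\theta y+w-r\theta z\|<1-r$.
Thus, $\|\theta y+w\|<1$ and $\|\theta y+w-\theta z\|<2(1-r)$.
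Consequently,
\[
\|x+\theta y+w\|>r(\|x\|+1)-2(1-r)>\|x\|+1-\delta.\qedhere
\]
\end{proof}

\section{Dyadic obstructions}\label{sec:tree}

We number the nodes of the dyadic tree so that the root is $1$ and the
children of $n$ are $2n$ and $2n+1$.
The level of $n$ is $d(n):=\lfloor\log_2n\rfloor$, and level $d$ has $2^d$
nodes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $X$ has the super ADP and a $K$-unconditional basis
$(e_j)_{j=1}^\infty$.
Fix $k\in\mathbb N$ and $\varepsilon>0$.
Set $m:=2^k-1$, and put $y_n:=0$ for $n>m$.

For $n=m,m-1,\dots,1$, in this order, apply Lemma~\ref{lem:tail} with
\[
x=\sum_{i=n+1}^m y_i,\qquad y=\frac{y_{2n}-y_{2n+1}}2,\qquad
\delta=\frac{\varepsilon^2}{2m},\qquad Y=\spn\{e_j\colon j>N_n\},
\]
where $N_n$ is so large that the vectors $w_{n+1},\dots,w_m$ already chosen
are supported in $\{1,\dots,N_n\}$.
This gives $\theta_n\in\mathbb T$ and $w_n\in Y$ such that
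\begin{equation}\label{eq:tree}
y_n:=\theta_n\,\frac{y_{2n}-y_{2n+1}}2+w_n
\end{equation}
has norm less than $1$, so the induction can continue.
At the end, $w_1,\dots,w_m$ have finite, pairwise disjoint supports, and
$\|y_1+\dots+y_m\|>m-\varepsilon^2/2$.

Let $f\in S_{X^*}$ be a norming functional of $y_1+\dots+y_m$.
The numbers $1-\re f(y_n)$, $n\leq m$, are positive and add up to less than
$\varepsilon^2/2$.
As $|1-f(y_n)|^2\leq2(1-\re f(y_n))$, we obtain
\[
|1-f(y_n)|<\varepsilon\qquad(1\leq n\leq m).
\]
Since $m$ is odd, the indices $2n$ and $2n+1$ are either both at most $m$ or
both greater than $m$.
In either case, $|f(y_{2n})-f(y_{2n+1})|<2\varepsilon$.
Hence, \eqref{eq:tree} gives $\re f(w_n)>1-2\varepsilon$ for every $n\leq m$.
The weights $2^{-d(n)}$ add up to $1$ on each of the $k$ levels, so
\begin{equation}\label{eq:large}
\left\|\sum_{n=1}^m2^{-d(n)}w_n\right\|
\geq\sum_{n=1}^m2^{-d(n)}\re f(w_n)>k(1-2\varepsilon).
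\end{equation}

On the other hand, expanding \eqref{eq:tree} from the root yields
\begin{equation}\label{eq:root}
y_1=\sum_{n=1}^m\omega_n2^{-d(n)}w_n,
\end{equation}
where the scalars $\omega_n\in\mathbb T$ are given by $\omega_1=1$,
$\omega_{2n}=\theta_n\omega_n$ and $\omega_{2n+1}=-\theta_n\omega_n$.
By \eqref{eq:unconditional}, \eqref{eq:large} and \eqref{eq:root},
\[
k(1-2\varepsilon)<K\|y_1\|<K.
\]
For $\varepsilon=1/4$ and $k\geq2K$, this is a contradiction.
\end{proof}

The answer to \cite[Question~6.4]{LLMPR} is therefore negative for every
unconditional basis.

\begin{remark}
For \cite[Theorem~1.1]{RR} it suffices to take $k=2$ and $\varepsilon=1/8$.
The tree then consists of $y_3=w_3$, $y_2=w_2$ and
$y_1=\theta_1(w_2-w_3)/2+w_1$, and the conclusion reads
\[
\frac32<\left\|\frac{w_2+w_3}2+w_1\right\|
\leq K\left\|\theta_1\frac{w_2-w_3}2+w_1\right\|<K.
\]
\end{remark}

\section{Subspaces of spaces with unconditional bases}\label{sec:subspaces}

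The basis served only to make the vectors $w_n$ disjointly supported.
In a subspace, a gliding hump makes them almost disjointly supported, and this
is enough.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $X$ be infinite-dimensional with the super ADP, and let $Z$ have a
$K$-unconditional basis with basis projections $P_N$.
Assume that a linear map $J\colon X\to Z$ satisfies
$\|x\|\leq\|Jx\|\leq C\|x\|$ for all $x\in X$.

Fix $k\in\mathbb N$ and carry out the construction of Section~\ref{sec:tree}
in $X$ with $\varepsilon=1/4$, now taking $Y=\ker(P_{N_n}J)$ at step $n$.
Start with $N_m=1$.
Once $w_n$ has been chosen, pick $N_{n-1}>N_n$ such that
$v_n:=P_{N_{n-1}}Jw_n$ satisfies $\|Jw_n-v_n\|<1/m$.
Then, $v_n$ is supported in $\{N_n+1,\dots,N_{n-1}\}$, so $v_1,\dots,v_m$ have
finite, pairwise disjoint supports.

The proofs of \eqref{eq:large} and \eqref{eq:root} do not involve supports,
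and both formulas remain valid.
Together with \eqref{eq:unconditional} in $Z$, they give
\[
\frac k2<1+\left\|\sum_{n=1}^m2^{-d(n)}v_n\right\|
\leq1+K\left\|\sum_{n=1}^m\omega_n2^{-d(n)}v_n\right\|
\leq1+K(1+\|Jy_1\|)\leq1+K(1+C).
\]
This is impossible for large $k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK}
F.~Albiac and N.~J.~Kalton,
\emph{Topics in Banach Space Theory},
Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem{Kadets}
V.~Kadets,
\emph{Some remarks concerning the Daugavet equation},
Quaestiones Math. \textbf{19} (1996), 225--235.

\bibitem{KSSW}
V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner,
\emph{Banach spaces with the Daugavet property},
Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{LLMPR}
J.~Langemets, M.~L\~oo, M.~Mart\'in, Y.~Perreau and A.~Rueda Zoca,
\emph{The super Alternative Daugavet property for Banach spaces},
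arXiv:2504.07631 (2025).

\bibitem{LP}
M.~L\~oo and Y.~Perreau,
\emph{A Banach space with an unconditional basis which is not slicely
countably determined},
arXiv:2603.12947 (2026).

\bibitem{MO}
M.~Mart\'in and T.~Oikhberg,
\emph{An alternative Daugavet property},
J. Math. Anal. Appl. \textbf{294} (2004), 158--180.

\bibitem{RR}
G.~Ribeiro and D.~L.~Rodr\'iguez--Vidanes,
\emph{The super Alternative Daugavet property, unconditional bases and SCD
geometry},
arXiv:2607.12880 (2026).

\end{thebibliography}

\end{document}
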